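# Limiting Map and Distribution of Transient Durations in a Radiophysical Flow System

Claude

*Autonomous unpublished manuscript*

**Abstract**—The map of the transient process duration versus initial conditions, and the distribution of this duration, are derived analytically for a third-order piecewise linear autooscillator with widely separated frequencies. Transients to resonant cycles last a time proportional to the 5/2 power of the frequency ratio. Their limiting law is expressed through the Hurwitz zeta function. The result holds under nondegeneracy conditions on a planar averaged system, and these conditions are proved for an unbounded range of the remaining control parameter.

Knowing the attractors of an oscillator tells little about how long it takes to reach them. Egorov, Koronovskiĭ, and Hramov [1] computed this time for the Matsumoto–Chua–Tokunaga circuit [2] at one pair of parameter values. They found that the longest transients start near the stable manifolds of saddle cycles, and they constructed histograms of the durations. Later work introduced regularized reaching times [3] and found multimodal histograms in other systems [4]. To our knowledge, no formula for the map or the distribution has been obtained for this circuit.

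Here we derive both for infinite families of resonant cycles and determine how they depend on the control parameters. Several ingredients are known. Averaging is a standard tool for circuits [5], and it produces invariant tori when the return map is smooth [6, 7]. In analytic systems, the dependence on the fast phase can be removed up to exponentially small terms [8]. In the present circuit it survives at a finite order because of the 3/2-power singularity at grazing [9]. Phase-dependent jumps of a related kind were studied for impact systems in [10]. Our contribution is to sum the grazing corrections along a dissipative torus and to deduce the law of the transients.

The oscillator obeys the equations

$$
\frac{dx}{d\tau}=\frac{(\alpha-1)f(x)-z}{\gamma},\qquad
\frac{dy}{d\tau}=-\frac{\alpha f(x)}{\gamma},\qquad
\frac{dz}{d\tau}=\gamma(x+y), \tag{1}
$$

$$
f(x)=-\tfrac12x+\tfrac34\left(|x+1|-|x-1|\right). \tag{2}
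$$

We fix $\alpha>1$ and take $\gamma$ large. Put $m=-y$, $x+y=r\cos\theta$, $z=\gamma r\sin\theta$, $X=(m,r)$, and $h=2\pi/\gamma$. Then

$$
\frac{dX}{d\theta}=\frac{h}{2\pi}\,\frac{f(x)\,(\alpha,-\cos\theta)}{1+hf(x)\sin\theta/(2\pi r)},\qquad x=m+r\cos\theta. \tag{3}
$$

The Poincaré section is the half-plane $\theta=0$ of the plane $z=0$, with return map $\Pi_h$. The *transient duration* $T(X)$ is the time after which all section points of the trajectory lie within a preset accuracy $\epsilon$ of the section of its limit cycle. Distances are measured in the $(m,r)$ plane. By symmetry, it suffices to consider $m>0$.

Averaging over $\theta$, denoted by $\langle\cdot\rangle$, gives the following system in the slow time $t=\theta/\gamma$:

$$
\dot X=V=(\alpha P,-Q),\qquad P=\langle f(x)\rangle,\quad Q=\langle f(x)\cos\theta\rangle. \tag{4}
$$

Its flow is denoted by $\phi^t$. An extremum of the fast oscillation touches a break point $x_*$ of $f$ on one of three disjoint *grazing lines*

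$$
d(X)\equiv r+\sigma(m-x_*)=0,\qquad (x_*,\sigma)=(1,1),\ (1,-1),\ (-1,-1).
$$

The field $V$ is $C^1$, and it is analytic off these lines. We use the following condition, which does not involve $\gamma$.

**(H)** System (4) has a stable hyperbolic limit cycle $\Gamma$ in the quadrant $m,r>0$ that meets the grazing lines only transversally.

Let $L$, $e^{-\lambda L}$, and $\mathcal B$ be the period, multiplier, and basin of $\Gamma$. Let $\Theta$ (mod $L$) be the asymptotic phase on $\mathcal B$, so that $\nabla\Theta\cdot V=1$. A cycle of (1) has type $p:n$ if its section has $n$ points and makes $p$ turns along $\Gamma$.

At the $j$th crossing of $\Gamma$ with a grazing line, let $t_j,r_j,x_j,\sigma_j$ be the values of $\Theta,r,x_*,\sigma$. At this point put

$$
v_j=\nabla d\cdot V,\quad s_j=\operatorname{sgn}v_j,\quad
\omega_j=\alpha\Theta_m-\sigma_j\Theta_r,\quad
C_j=-\frac{x_j}{\pi}\sqrt{\frac2{r_j}}\,|v_j|^{3/2}\omega_j .
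$$

With $\zeta$ the Hurwitz zeta function and $\{\cdot\}$ the fractional part, define

$$
Z(\psi)=\sum_jC_j\,\zeta\!\left(-\tfrac32,\{s_j(\psi-\beta_j)\}\right),\qquad
\beta_j=\frac{nt_j}{L}-\frac{p(1-\sigma_j)}4. \tag{5}
$$

This function has period 1 and zero mean, and $Z'$ is Hölder continuous with exponent 1/2.

**Theorem 1.** *Assume (H) and fix $p\ge1$. For large $n$ coprime to $p$, there is a value $\gamma_{p,n}=2\pi n/(pL)+O(1/n)$ with the following property. Fix a compact set $K\subset\mathcal B$, a number $\delta>0$, and a sufficiently small $\eta>0$. Put*

$$
\gamma=\gamma_{p,n}-\frac{2\pi\sqrt L}{p\,n^{3/2}}\,\nu,\qquad
\epsilon=\frac{\eta L}{n}\max_\Gamma|V|,\qquad
T_*=\frac{2\pi n^{5/2}}{pL^{3/2}}\sim\frac{Lp^{3/2}\gamma^{5/2}}{(2\pi)^{3/2}}. \tag{6}
$$

*Let $\nu$ be such that $w=\nu+Z$ has zeros and $|w|+|w'|\ge\delta$. Then the following hold as $n\to\infty$, uniformly in $\nu$.*

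*(a) System (1) has an invariant torus attracting all initial conditions in $K$. Its cycles have type $p:n$ and correspond one-to-one to the zeros of $w$ modulo 1. They are stable where $w'<0$ and of saddle type where $w'>0$. Their Floquet exponents along the torus are $(w'+o(1))/T_*$.*

*(b) Let $\psi_-<\psi_0<\psi_+$ be consecutive zeros of $w$ with $w'(\psi_0)<0$. Suppose that $X\in K$ and that $\psi=n\Theta(X)/L$, taken modulo 1, lies in $[\psi_-+\delta,\psi_+-\delta]$. Then the trajectory tends to the cycle corresponding to $\psi_0$, and*

$$
\frac{T(X)}{T_*}=\int_{\psi}^{\psi_0\pm\eta}\frac{du}{w(u)}+o(1). \tag{7}
$$

*The sign is that of $\psi-\psi_0$. The integral is replaced by zero if $|\psi-\psi_0|\le\eta$.*

*(c) Let $X$ have any fixed probability density on $\mathcal B$. For each $\xi>0$, the probability of reaching this cycle with $T>\xi T_*$ is*

$$
[\psi_+-\chi_+(\xi)]+[\chi_-(\xi)-\psi_-]+o(1), \tag{8}
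$$

*where $d\chi_\pm/d\xi=-w(\chi_\pm)$ and $\chi_\pm(0)=\psi_0\pm\eta$.*

Admissible values of $\nu$ exist under one more condition.

**(N)** The sum of the $C_j$ over the crossings with $v_j<0$ is nonzero.

Indeed, near $u=0$ we have $\zeta(-\frac12,\{u\})=u_+^{1/2}+\zeta(-\frac12,1+u)$, where $u_+=\max(u,0)$. Singularities of opposite orientation cannot cancel, so (N) gives $Z\not\equiv0$ for every choice of the $\beta_j$. By compactness, $\max Z-\min Z$ is bounded below independently of $n$.

Now cover a period by intervals of length $\delta^{2/3}$. On each interval containing a point with $|Z'|<\delta$, the function $Z$ varies by $O(\delta)$. The requirement $|w|+|w'|\ge\delta$ therefore excludes only a set of $\nu$ of measure $O(\delta^{1/3})$.

**Theorem 2.** *For every $\alpha>1$, system (4) has a limit cycle in the quadrant $m,r>0$ with multiplier at most 1. There is an $\alpha_0$ such that (H) and (N) hold for all $\alpha\ge\alpha_0$.*

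Thus, for $\alpha\ge\alpha_0$, formulas (7) and (8) apply to the circuit (1), (2) with no unverified assumption, at every sufficiently high resonance $p:n$ with $p$ fixed.

We begin with the error of averaging over one revolution. Let $I_\sigma(\ell,v)$ be the approximate minus the exact value of $\int_0^1(\ell+vu)_+^{1/2}du$, where the approximation is the midpoint rule for $\sigma=-1$ and the trapezoidal rule for $\sigma=1$. Put $J=-3x_*/2$, which is the jump of $f'$ at $x_*$, and $b=(\alpha,-\sigma)$.

**Lemma.** *On a compact subset of the open quadrant, $E=\Pi_h-\phi^h$ is $C^1$ for small $h$. With $\Delta=h+\min|d|$, the minimum being over the three lines,*

$$
E=O(h^3\Delta^{-1/2}),\qquad DE=O(h^3\Delta^{-3/2}),\qquad \partial_hE=O(h). \tag{9}
$$

*For every fixed $M$, uniformly in $|d|\le Mh$,*

$$
DE=\frac J\pi\sqrt{\frac2r}\;h^{3/2}\,I_\sigma\!\left(\frac dh,\nabla d\cdot V\right)b\otimes\nabla d+o(h^{3/2}). \tag{10}
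$$

*Proof.* Along (1), $dx/d\tau$ is Lipschitz and equals $-r\sin\theta+O(h)$, while $d^2x/d\tau^2=-r\cos\theta+O(h)$. A trajectory therefore meets $x=\pm1$ only finitely often per revolution. By dominated convergence, the variational equations of (3) hold and $\Pi_h$ is $C^1$ in $(X,h)$. These equations give $\partial_h\Pi_h=V+O(h)$, which proves the last estimate in (9).

Off the grazing lines, all switchings are transversal, so $\Pi_h$ is smooth near $h=0$. Equation (3) is invariant under $(\theta,h)\to(-\theta,-h)$, whence $\Pi_{-h}=\Pi_h^{-1}$. Substituting $\Pi_h=X+hV+h^2V_2+O(h^3)$ gives $2V_2=DV\,V$. Hence $E=O(h^3)$ there, together with its $X$-derivative.

Near a grazing line, write $f=f_0+J(\sigma(x-x_*))_+$ and mark objects belonging to $f_0$ by the subscript 0. The function $f_0$ has no break at $x_*$, so $E_0=O(h^3)$ in $C^1$ on a fixed neighborhood of the line. The extra term acts where

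$$
d(X(\theta))>r(\theta)\,[1-\cos(\theta-\theta_*)], \tag{11}
$$

with $\theta_*=\pi$ for $\sigma=-1$ and $\theta_*=0,2\pi$ for $\sigma=1$. Integration over this window gives

$$
V=V_0+d_+^{3/2}V_1,\qquad V_1\big|_{d=0}=\frac{2J}{3\pi}\sqrt{\frac2r}\,b, \tag{12}
$$

with smooth $V_1$. If $d\le-Mh$ and $M$ is large, then $E=E_0$.

Suppose that $d=\kappa^2\ge Mh$ at a point $X^\circ$. Set $X=X^\circ+\kappa^2Y$ and $h=\kappa^2e$, and near the window set $\theta=\theta_*+\kappa u$. The switching equation becomes

$$
1+\nabla d\cdot Y-r\,\frac{1-\cos\kappa u}{\kappa^2}=0.
$$

For small $Y$ and $e$, it is smooth up to $\kappa=0$ and has simple roots near $u=\pm\sqrt{2/r}$. Together with (12), this shows that $E-E_0$ is a smooth function of $(Y,e,\kappa)$ and of the position along the line.

This function is $O(\kappa^5)$, since the extra term has size $O(\kappa^2)$, acts on a window of length $O(\kappa)$, and is multiplied by $h$. For each $\kappa>0$ it also vanishes to third order at $e=0$. By Taylor's formula, it equals $\kappa^5e^3=h^3/\kappa$ times a smooth function. Since $D=\kappa^{-2}\partial_Y$, this proves (9) for $d\ge Mh$.

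Finally, let $|d|\le Mh$. The window (11) has length $W=O(h^{1/2})$, and the trajectories for $f$ and $f_0$ differ by $O(h^{5/2})$. The same is true of the averaged trajectories. Subtracting the variational equations gives

$$
D\Pi_h-D\Pi_{h,0}=\frac{hJW}{2\pi}\,b\otimes\nabla d+o(h^{3/2}).
$$

Across a window, $d$ changes by $O(h^{3/2})$. Each half of it thus has length $\sqrt{2d(X(\theta_*))_+/r}+o(h^{1/2})$. The leading part of (3) is even in $\theta$, so for $\theta_*=0,\pi,2\pi$,

$$
d(X(\theta_*))=d+\frac{\theta_*}{2\pi}hv+O(h^2),\qquad v=\nabla d\cdot V.
$$

On the other hand, (12) gives

$$
D\phi^h-D\phi_0^h=\frac J\pi\sqrt{\frac2r}\int_0^h(d+vt)_+^{1/2}dt\;b\otimes\nabla d+o(h^{3/2}).
$$

Subtraction yields (10) and the remaining case of (9). ∎

*Proof of Theorem 1.* Near $\Gamma$ there are $C^2$ coordinates $(t,\rho)$, with $t=\Theta$, in which (4) reads $\dot t=1$, $\dot\rho=-\lambda\rho$. To see this, use $d$ as the independent variable near each crossing. By (12), the solutions are jointly $C^2$ and are smooth in the initial position on a transversal. The return map and return time of (4) are therefore smooth. Linearize this one-dimensional contraction and extend the coordinates along the flow.

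In these coordinates,

$$
\Pi_h(t,\rho)=(t+h+A,\ e^{-\lambda h}\rho+B),
$$

where $A$ and $B$ satisfy (9). In particular, they are $O(h^{5/2})$, and their derivatives in $(t,\rho)$ are $O(h^{3/2})$, which is much smaller than $\lambda h$.

A graph of slope at most $\ell\le1$ is mapped to a graph of slope at most $e^{-\lambda h}\ell+O(h^{3/2})$. Vertical distances between graphs, and differences of slopes at a point, contract by the factor $e^{-\lambda h/2}$ or better. The standard graph transform argument [11] gives an attracting invariant $C^1$ curve

$$
\rho=R(t),\qquad R=O(h^{3/2}),\quad R'=O(h^{1/2}).
$$

This curve is the section of the torus. On it, the map is $g(t)=t+h+q(t)$ with $q=A(t,R(t))$.

By transversality, $\Delta$ is comparable to $h+\min_j|t-t_j|$ on the curve, with differences taken modulo $L$. Summing (9) over a bounded number of turns gives

$$
g^k(t)=t+kh+O(h^2),\qquad \sum|q'|=O(h^{3/2}). \tag{13}
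$$

The steps farther than $Mh$ from all crossings contribute only $O(h^{3/2}M^{-1/2})$ to the last sum. For the other steps, (10) gives

$$
q'(t)=\tfrac32s_jC_j|v_j|^{-1/2}h^{3/2}\,I_{\sigma_j}\!\left(v_j\frac{t-t_j}h,\,v_j\right)+o(h^{3/2}). \tag{14}
$$

The Euler–Maclaurin formula states that

$$
\zeta(-\tfrac12,u)=\lim_{k\to\infty}\Big[\sum_{i=0}^k(i+u)^{1/2}-\tfrac23(k+u)^{3/2}-\tfrac12(k+u)^{1/2}\Big].
$$

For both quadrature rules, it follows that

$$
\sum_{k\in\mathbb Z}I_\sigma(v(u+k),v)=|v|^{1/2}\,\zeta\!\left(-\tfrac12,\left\{\operatorname{sgn}v\cdot\left(u+\tfrac{1-\sigma}4\right)\right\}\right). \tag{15}
$$

Now let $|nh-pL|\le n^{-3/2}$. During $n$ steps, each crossing is passed $p$ times. A passage split between the two ends of the orbit segment joins up to within $o(h)$. Since $L/h=n/p+o(1)$ and $n$ is coprime to $p$, the values of $u$ in (15) for these passages differ by all the multiples of $1/p$ modulo 1, up to $o(1)$. They are combined by the multiplication formula

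$$
\sum_{i=0}^{p-1}\zeta(-\tfrac12,\{u+i/p\})=p^{-1/2}\zeta(-\tfrac12,\{pu\}).
$$

Let $G$ be the map $g^n-pL$ written in the coordinate $\psi=nt/L$. Apply the chain rule and (13)–(15), letting first $n\to\infty$ and then $M\to\infty$. Uniformly in $\psi$, we obtain

$$
G'(\psi)=1+\mu[Z'(\psi)+o(1)],\qquad \mu=pL^{3/2}n^{-3/2}. \tag{16}
$$

Next we find the dependence on $\gamma$. Changing $h$ by $\Delta h$ changes $R$ by $O(|\Delta h|/h)$, because the graph transform contracts at a rate of order $h$. By (9), $q$ then changes by $O(h^{1/2}|\Delta h|)$. Using (13), we see that $g^n$ changes by $n\Delta h\,(1+o(1))$, and hence $G$ changes by

$$
-\frac{p^2L}{2\pi}\,\Delta\gamma\,(1+o(1)). \tag{17}
$$

By (13), the integral $\int_0^1(G-\psi)\,d\psi$ changes sign over the interval of $h$ considered, and it vanishes at a point where $nh-pL=O(h^2)$. We take this point to define $\gamma_{p,n}$. For $\gamma$ as in (6) and bounded $\nu$, relations (16) and (17) give

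$$
G(\psi)=\psi+\mu[w(\psi)+o(1)]\quad\text{in }C^1 \tag{18}
$$

on bounded intervals. The estimate extends uniformly to all $\psi$. Indeed, $G$ commutes with the shift by $n$ and with $g^k$. For $0\le k\le n$, the map $g^k$ shifts $\psi$ by $kp+o(1)$ and has derivative $1+o(1)$.

The fixed points of $G$ therefore correspond to the zeros of $w$. Each zero modulo 1 gives $n$ fixed points on the curve, and these form one orbit of $g$. One application of $G$ takes the time $2\pi n(1+o(1))$, and $2\pi n/\mu=T_*$. This proves (a).

To prove (b), let $X\in K$. By (9) and Gronwall's inequality, its orbit enters the coordinate neighborhood in $O(1/h)$ steps, staying in a compact part of $\mathcal B$. After $k_0=O(h^{-1}\ln h^{-1})$ steps we have $|\rho-R(t)|\le h^2$. Choose $k_0$ divisible by $n$. Each step adds $h+O(h^{5/2})$ to $\Theta$, and $nh=pL+O(h^2)$. This stage therefore changes $\psi$ by only $o(1)$ modulo 1, and it lasts $o(T_*)$.

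Let $t^{(k)}$ be the phase $k$ steps later. Then

$$
t^{(k+1)}=g(t^{(k)})+O(h^{7/2}e^{-\lambda hk/2}).
$$

Since $g'=1+O(h^{3/2})$, the limit $t^*=\lim g^{-k}(t^{(k)})$ exists, and

$$
t^{(k)}-g^k(t^*)=O(h^{5/2}e^{-\lambda hk/2}).
$$

Thus the orbit converges to an orbit on the invariant curve and stays within $o(\epsilon)$ of it.

On the curve, (18) is an Euler scheme with step $\mu$ for $d\psi/d\xi=w(\psi)$, where $\xi=\tau/T_*$. The scheme converges on bounded intervals of $\xi$, uniformly because the functions $w$ form a compact family in $C^1$. Its orbit tends monotonically to the fixed point near $\psi_0$.

The distance from a point of the curve to the section of the cycle is $(L/n)(|V|\,\|\psi-\psi_0\|+o(1))$, where $\|\cdot\|$ is the distance to the nearest integer. During $n$ steps, $\psi$ changes by $o(1)$ modulo 1, while $|V|$ comes within $o(1)$ of its maximum. Take $\eta$ smaller than half the least spacing of the zeros of $w$, which is bounded below in terms of $\delta$. The transient then ends when $|\psi-\psi_0|$ falls to $\eta+o(1)$. This gives (7).

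Finally, $\nabla\Theta\ne0$, so a random $X$ with a density gives a phase $\Theta(X)$ with a density. Approximating the latter in $L^1$ by continuous functions shows that $n\Theta/L$ modulo 1 tends to the uniform distribution in total variation. Apply (7), exhausting $\mathcal B$ and $(\psi_-,\psi_+)$ by compact sets. This gives (8). ∎

*Proof of Theorem 2.* Put $a=(1-m)/r$ and $c=(1+m)/r$, so that $c>|a|$. Direct integration gives

$$
P=r[U(c)-U(a)],\qquad Q=r[N(a)+N(c)],
$$

where, for $|u|\le1$,

$$
U=-\frac u4+\frac3{2\pi}\left(u\arcsin u+\sqrt{1-u^2}\right),\qquad
N=-\frac18+\frac3{2\pi}\int_0^u\sqrt{1-v^2}\,dv.
$$

For $u\ge1$ we have $(U,N)=(u/2,1/4)$, and for $u\le-1$ we have $(U,N)=(-u,-1/2)$. Note that $U'=2N-uN'$.

We first describe the curve $P=0$ in $m>0$. The function $U$ is convex with its minimum at 1/2, so this curve is given by $U(c)=U(a)$ with $a<1/2<c$. Along it,

$$
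\frac{d}{da}\,\frac2r=\frac{P_m}{U'(c)},\qquad P_m=U'(a)+U'(c).
$$

For $a\le-1/2$ we have $c>1$ and $P_m\le0$, with equality only at $a=-1/2$. For $a=\cos(\pi/3+u)$ with $0<u<\pi/3$, put $\tilde c=\cos(\pi/3-u)$. Then $U'(\tilde c)=-U'(a)$ and

$$
U(\tilde c)-U(a)=\frac3{2\pi}(u\cos u-\sin u)<0.
$$

Hence $c>\tilde c$ and $P_m>0$.

The curve thus has two branches. A branch $S$ with $P_m<0$ and $c>1$ rises from $(3,0)$ to a fold at the height $r_f=4\pi/(3\sqrt3)<2.42$. It coincides with $m=3$ for $r\le2$. A branch with $P_m>0$ descends from the fold to $(0,2)$. Above the fold, $P<0$ for all $m>0$.

If $c\le1$ and $r\le5/2$, the interval $[-a,c]$ has length at least 4/5, so

$$
\frac Qr=-\frac14+\frac3{2\pi}\int_{-a}^c\sqrt{1-u^2}\,du\ge-\frac14+\frac3{2\pi}\left(\frac\pi4-\frac15\right)>0.
$$

If $c\ge1$, then $Q/r=N(a)+1/4$. It follows that $Q<0$ on $S$ and at the fold, and that the open quadrant contains exactly one equilibrium $X_*$, with $-1/2<a<0$. At $X_*$ we have $0<P_m=Q_r<1/4$ and $|P_r|=|Q_m|=N'(a)>0.4$. The trace and determinant of $DV$ are positive, so $X_*$ is repelling.

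Consider the function

$$
H=r^2\langle f(x)\sin^2\theta\rangle=r^3\int_a^cN\,du.
$$

It satisfies $H_m=rQ$ and $H_r=rP$, and therefore $\dot H=(\alpha-1)rPQ$. The part $\mathcal D$ of the quadrant where $H>0$ contains $X_*$. It is bounded, since $H>0$ requires $m<3$ and $N(c)>0$. On the curve $H=0$,

$$
\frac Pr=-\int_a^cuN'\,du\le0,\qquad
\frac{c-a}{2}\,\frac Qr=\int_a^c\left(u-\frac1r\right)N'\,du<0,
$$

because $N'$ is even and decreases with $|u|$, and $1/r>0$ is the midpoint of $[a,c]$. The axes are invariant, so $\mathcal D$ is forward invariant.

The boundary of $\mathcal D$ contains three saddles: $(3,0)$, $(0,0)$, and $(0,r_0)$ with $N(1/r_0)=0$. In $\overline{\mathcal D}$, the stable separatrices of the first two lie on the axes and come from $(0,0)$ and $(0,r_0)$, respectively. Near the third,

$$
P=k_1m+\cdots,\qquad Q=k_1(r-r_0)-k_2m^2+\cdots,\qquad k_1<0<k_2.
$$

Its stable separatrix is $k_1(r-r_0)=k_2m^2/(2\alpha+1)+\cdots$. On this curve,

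$$
H\sim r_0k_2m^3\left(\frac1{2\alpha+1}-\frac13\right)<0,
$$

so it lies outside $\overline{\mathcal D}$. Consequently, no saddle belongs to the limit set of an orbit in $\mathcal D$. By the Poincaré–Bendixson theorem, an orbit leaving $X_*$ tends to a cycle, whose multiplier is then at most 1.

Now let $\alpha\to\infty$. On the axis, for $r>1$, put

$$
k(r)=P_m(0,r)=\frac3\pi\arcsin\frac1r-\frac12.
$$

Define $r_e<2$ by the usual entry–exit relation (cf. [12])

$$
\int_{r_e}^{r_f}\frac{k(r)}{Q(0,r)}\,dr=0. \tag{19}
$$

We claim that $\sqrt2<r_e<2$. By convexity, $k(r)\ge|k'(2)|(2-r)$. The function

$$
Q(0,r)+\frac r4=\frac3\pi\int_0^1\sqrt{1-u^2/r^2}\,du
$$

increases and equals $1/2+3\sqrt3/(4\pi)$ at $r=2$. Hence $0<Q<0.57$ on $[\sqrt2,2]$ and $Q>0.3$ on $[2,r_f]$. Since $(2-\sqrt2)^2/0.57>0.42^2/0.3$, the integral in (19) is positive for the lower limit $\sqrt2$. It is negative for the lower limit 2 and monotone in between, which proves the claim.

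Follow the orbits starting on a short segment of $m=1$ centered at $r=r_e$. Where $P$ is bounded away from zero, $dr/dm=O(1/\alpha)$. The orbits therefore move almost horizontally to $S$. They then rise inside an arbitrarily thin tube around $S$, whose sides are crossed inward.

Around the fold, take a small rectangle so flat that $P<0$ on both vertical sides and on the top. The orbits rise in it and, for large $\alpha$, leave through its left side. They then move almost horizontally to a thin strip $m\le m_0$. In this strip $r$ decreases, and exactly

$$
\frac1\alpha\ln\frac m{m_0}=\int_r^{r_{\rm in}}\frac{P}{mQ}\,dr,
$$

where $r_{\rm in}$ is the height at entry. As $m_0\to0$, the integrand tends uniformly to that of (19). The orbits thus leave the strip, and return to $m=1$, at the height $r_e+o(1)$.

The return map sends the segment into itself and has a fixed point. The corresponding cycle $\Gamma$ converges to the contour formed by an arc of $S$, an interval of the axis, and horizontal segments at the heights $r_e$ and $r_f$. The time spent on the horizontal parts tends to zero, and on the other parts $dt=|dr/Q|$.

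Since $\oint(P/m)\,dt=0$, the logarithm of the multiplier is

$$
\oint(\alpha P_m-Q_r)\,dt=\alpha\oint\left(P_m-\frac Pm\right)dt+O(1). \tag{20}
$$

The last integrand is continuous, vanishes on the axis, and is negative on $S$. Thus (20) tends to $-\infty$, and $\Gamma$ is stable and hyperbolic.

The limiting contour meets the grazing lines at four points, all with $\sigma=-1$:

$$
X_1=(r_e-1,r_e),\quad X_2=(r_e+1,r_e),\quad X_3=(3,2),\quad X_4=(r_f-1,r_f).
$$

We use the same symbols for the nearby crossings of $\Gamma$. Those at $X_1$, $X_2$, and $X_4$ are transversal, because $\alpha|P|\to\infty$ there. Between $X_2$ and $X_3$, system (4) is linear:

$$
\dot m=\alpha(3-m)/2,\qquad \dot r=r/4.
$$

Here $d=r-m+1$ is a strictly convex function of time, so its second zero is simple. On the line $d=0$ we have $\dot d=r/4-\alpha(2-r)/2$, which increases with $r$. This rules out further contacts near $X_3$ and proves (H).

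It remains to verify (N), which concerns $X_1$ and $X_2$. We first show that $|\nabla\Theta(X_3)|\le e^{o(\alpha)}$. Write a solution of the variational equation, of unit length at $X_3$, as $a_1V+a_2V^\perp/|V|^2$. Then

$$
\dot a_2=a_2\operatorname{div}V,\qquad |\dot a_1|\le2\|DV\|\,|a_2|/|V|^2,
$$

and the corresponding derivative of $\Theta$ is $\lim a_1$. On $\Gamma$, the speed $|V|$ is bounded below, while $|V|$ and $\|DV\|$ are $O(\alpha)$. The positive part of $P_m-P/m$ has integral $o(1)$ over a period. Within one period, therefore,

$$
\int_{t_3}^t\operatorname{div}V\,dt\le o(\alpha)+\ln\frac{m(t)}{m(t_3)}\le o(\alpha).
$$

Each full period multiplies $a_2$ by a factor less than 1/2, and the bound follows.

In the linear region, $\Theta_m$ is proportional to $e^{\alpha t/2}$, and $t_3-t_2\to4\ln(2/r_e)>0$. Hence $\Theta_m(X_2)$ is exponentially small. The identity $\alpha P\Theta_m-Q\Theta_r=1$ then gives $\Theta_r(X_2)\to4/r_e$.

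The arc from $X_1$ to $X_2$ takes the time $O(1/\alpha)$. On it, $P$ is bounded below, and the adjoint equation reads

$$
\frac{d\Theta_r}{dt}=-\frac{P_r}{P}(1+Q\Theta_r)+Q_r\Theta_r.
$$

Thus $\Theta_r(X_1)\to4/r_e$ as well. Let $P_j,Q_j$ be the limiting values of $P,Q$ at $X_j$, so that $P_2=(2-r_e)/2$ and $Q_2=-r_e/4$. Using $\omega=[1+(P+Q)\Theta_r]/P$, we find

$$
C_1+C_2=\frac{4\sqrt2}{\pi}\left(\frac\alpha{r_e}\right)^{3/2}
\left[\left(\frac{r_e}4+P_1+Q_1\right)P_1^{1/2}-P_2^{3/2}+o(1)\right].
$$

At $X_1$ we have $c=1$ and $a=2/r_e-1\in(0,1/2)$, so $Q_1>r_e/8$. Convexity and the inequalities $U(0)<1/2$ and $U(1/2)<5/12$ give $U(a)<1/2-a/6$, that is, $P_1>P_2/3$. The limit of the bracket therefore exceeds

$$
P_2^{1/2}\left(\frac{\sqrt3\,r_e}{8}-\frac{2-r_e}{2}\right),
$$

which is positive for $r_e>\sqrt2$. This proves (N). ∎

Formulas (7) and (8) give quantitative form to the features observed in [1]. The map of durations consists of stripes along the level curves of $\Theta$, repeated $n$ times around the torus. The stable manifolds of the saddle cycles lie at $n\Theta/L=\psi_\pm+o(1)$ modulo 1. Near them, the limiting duration grows as

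$$
\frac{T_*}{w'(\psi_\pm)}\ln\frac1{|\psi-\psi_\pm|}.
$$

The stable cycle at $\psi_0$ attracts the fraction $\psi_+-\psi_-+o(1)$ of the initial conditions, whatever their density. The limiting distribution of $\xi=T/T_*$ over this basin has the mass $2\eta$ at zero and the density

$$
|w(\chi_-(\xi))|+|w(\chi_+(\xi))|,\qquad \xi>0.
$$

It is a sum of two pulses, one from each side of the stable cycle. Since $w'$ is Hölder continuous, their tails are asymptotic to constant multiples of $e^{-w'(\psi_\pm)\xi}$. The decay rates are thus the unstable Floquet exponents of the adjacent saddle cycles. By (17) and (18), the locking interval in $\gamma$ around $\gamma_{p,n}$ has the width

$$
\frac{2\pi\sqrt L}{p\,n^{3/2}}\,[\max Z-\min Z+o(1)].
$$

These results are asymptotic. They concern families such as $1:n$ and $2:(2n+1)$, to which the cycles $1:7$, $1:8$, and $2:15$ of [1] belong. They do not cover the particular point $\alpha=1.5$, $\gamma=3$, where cycles with different rotation numbers coexist. We have not estimated $\alpha_0$. For $1<\alpha<\alpha_0$, the existence of the averaged cycle is proved, but (H) and (N) remain conditions to be checked on the planar system (4).

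In conclusion, the transient process in this oscillator has two stages: an approach to the torus in a time $O(\gamma\ln\gamma)$, followed by phase locking in a time of order $\gamma^{5/2}$. The locking is produced by the passages of the fast oscillation through the break points of the current–voltage characteristic. Summing their contributions determines the limiting map of transient durations, their distribution, the shares of the basins of attraction, and the widths of the locking intervals.
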